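\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newtheorem{asm}{Assumption}

\DeclareMathOperator{\tr}{tr}
\newcommand{\RE}{\textup{Re\,}}
\newcommand{\IM}{\textup{Im\,}}
\newcommand{\Hilbert}{\mathcal{H}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\SSS}{\mathbb{S}}

\title{A Short Proof of Typical Macroscopic Long-Time Behavior for Gaussian Random Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let the Hamiltonian of a closed quantum system be a fixed Hermitian $D\times D$ matrix plus a Gaussian matrix with an arbitrary positive variance profile. Teufel, Tumulka, and Vogel \cite{TTV} proved a lower bound on the weight $M_{\mu\nu}$ that a typical state from one macro space $\Hilbert_\mu$ gives, in the long run, to another one $\Hilbert_\nu$. Their proof goes through an extension of the no-gaps delocalization theorem of Rudelson and Vershynin. We give a short, self-contained proof. We condition on everything except the angle by which an eigenvector is turned into a macro space, and we control the law of this angle by one second derivative. The argument also improves the bound: a sixteenth power of the ratio of dimensions is replaced by the optimal order $\dim\Hilbert_\nu/D$ as soon as one of the two spaces has dimension at least $\log_2D$. The error bounds for generalized normal typicality and dynamical typicality improve accordingly.

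\medskip

\noindent Key words: normal typicality; dynamical typicality; no-gaps delocalization; deformed Gaussian unitary ensemble; Mermin--Wagner argument.
\end{abstract}

\section{Introduction}

Consider a closed quantum system whose Hilbert space $\Hilbert=\mathbb{C}^D$ is split, as in von Neumann's work \cite{vN}, into orthogonal macro spaces,
\begin{equation}
\Hilbert=\bigoplus_\nu\Hilbert_\nu .
\end{equation}
We write $P_\nu$ for the projection onto $\Hilbert_\nu$ and $d_\nu$ for its rank. A macroscopic observer sees the state $\psi_t=e^{-iHt}\psi_0$ through the weights $\|P_\nu\psi_t\|^2$. Out of equilibrium these weights are tiny, so an estimate of their fluctuations is informative only together with a lower bound on their typical size. This paper is about that lower bound.

\subsection{Normal Typicality}

Suppose that $H$ has simple eigenvalues $E_1<\dots<E_D$ with normalized eigenvectors $\phi_1,\dots,\phi_D$. The infinite time average of $\|P_\nu\psi_t\|^2$ is
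\begin{equation}\label{eq:Mpsi}
M_{\psi_0\nu}=\sum_n|\langle\phi_n|\psi_0\rangle|^2\,\|P_\nu\phi_n\|^2 .
\end{equation}
Its mean over $\psi_0$ in the unit sphere $\SSS(\Hilbert_\mu)$ is
\begin{equation}\label{eq:M}
M_{\mu\nu}=\frac1{d_\mu}\sum_n\|P_\mu\phi_n\|^2\,\|P_\nu\phi_n\|^2 .
\end{equation}
Generalized normal typicality \cite{TTV0} is the statement that $\|P_\nu\psi_t\|^2\approx M_{\mu\nu}$ for most $\psi_0\in\SSS(\Hilbert_\mu)$ and most $t$. The main theorem of Teufel, Tumulka, and Vogel \cite{TTV}, stated below as Theorem~\ref{thm:TTV}, bounds $M_{\mu\nu}$ from below for Gaussian perturbations of an arbitrary Hamiltonian. It thereby controls the relative error of this approximation.

The difficulty lies in showing that no $\|P_\nu\phi_n\|$ is too small. In \cite{TTV} this comes from the no-gaps theorem of Rudelson and Vershynin \cite{RV}, who reduce the question to the smallest singular value of a rectangular matrix. They estimate that value by means of the negative second moment identity, density bounds for projections of random vectors, and covering arguments. The authors of \cite{TTV} trace the constants through this proof, improve its exponent, extend it to random imaginary parts, and check its hypotheses with Lata{\l}a's norm inequality.

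We know of no other proof that covers all Hamiltonians and dimensions allowed in Theorem~\ref{thm:TTV}. More precise results exist under other hypotheses. Erd\H{o}s, Henheik, and Vogel \cite{EHV} obtain $M_{\mu\nu}\approx d_\nu/D$ as $D\to\infty$ for two centered block models, building on the two-resolvent local laws of Erd\H{o}s and Riabov \cite{ER}. Eigenstate thermalization for a fixed matrix plus a Wigner matrix is proved in \cite{CEHK,CEH}. For permutation invariant ensembles, Henheik and Knowles \cite{HK} derive two-sided bounds on $\|P_\nu\phi_n\|^2$ from isotropic delocalization.

\subsection{Rotating One Eigenvector}

Our proof uses none of these results. We write $H=A+G$, where $G$ belongs to the Gaussian unitary ensemble (GUE), and condition on $A$. The law of $H$ is then the GUE law reweighted by $e^{\tr(AH)}$. Let $\sin^2\theta=\|P_\nu\phi_n\|^2$. The angle $\theta$ can be changed by rotating $H$ in a single plane. Under the GUE law, small angles are unlikely because of a volume factor $|\sin\theta|^{2d_\nu-1}$. The weight $e^{\tr(AH)}$ cannot offset this factor. Its first order variation in $\theta$ does no harm once $\theta$ is paired with $-\theta$, and its second order variation is controlled by $\|A\|\|H\|$ because only one plane is rotated.

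The pairing of two opposite rotations is borrowed from Pfister's proof of the Mermin--Wagner theorem \cite{Pfister}. Cipolloni, Peled, Schenker, and Shapiro \cite{CPSS} used his idea to bound resolvent fluctuations of band matrices from below; see also \cite{Drogin}, and \cite{CS} for a related reduction to conditional laws of scalars. Conditioning on everything but a GUE component is likewise a familiar step \cite{Johansson,APSSS}. Our contribution is to apply these ideas to the angle $\theta$.

\subsection{Contents}

Section~\ref{sec:prior} fixes the model and states the theorem to be proved. Section~\ref{sec:main} contains the stronger bound and its consequences. The eigenvector estimate is proved in Section~\ref{sec:deloc}, and the main results are deduced from it in Section~\ref{sec:proofs}. Appendix~\ref{app:sharp} discusses sharpness.

\section{Prior Results}\label{sec:prior}

A \emph{GUE matrix} is a random Hermitian $D\times D$ matrix $G=(g_{ij})$ with density proportional to $e^{-\tr G^2/2}$. Thus $g_{ii}\sim\mathcal N(0,1)$ and $\RE g_{ij},\IM g_{ij}\sim\mathcal N(0,\frac12)$ for $i<j$, all independent. The following is an equivalent form of Assumption~1 in \cite{TTV}.

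\begin{asm}\label{asm}
$H=H_0+V$, where $H_0$ is a fixed Hermitian matrix and $V=(\sigma_{ij}g_{ij})$ for a GUE matrix $(g_{ij})$ and numbers $\sigma_{ij}=\sigma_{ji}>0$.
\end{asm}

The law of such an $H$ is absolutely continuous with respect to the GUE law, under which the eigenvalues have a joint density \cite[Thm.~2.5.2]{AGZ}. Hence its eigenvalues and eigenvalue gaps are almost surely non-degenerate. Put $\sigma_-=\min_{i,j}\sigma_{ij}$, $\sigma_+=\max_{i,j}\sigma_{ij}$, and
\begin{equation}\label{eq:Csigma}
C_{H_0}=\frac{\max\{\|\RE H_0\|,\|\IM H_0\|\}}{\sqrt D},
\qquad
C_\sigma=\frac{c_-\sigma_-}{c_+\sigma_++C_{H_0}} .
\end{equation}

\begin{thm}[{\cite[Thm.~4]{TTV}}]\label{thm:TTV}
There are absolute constants $c_\pm>0$ with the following property. If $H$ satisfies Assumption~\ref{asm}, $\varepsilon'\in(0,\frac12)$, and $d_\mu,d_\nu>\max\{166,4|\log_2(\varepsilon'/\sqrt2)|\}$, then
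\begin{equation}
M_{\mu\nu}\ge\left(\sqrt{\varepsilon'C_\sigma}\,\frac{\max\{d_\mu,d_\nu\}}{D}\right)^{16}\min\left\{1,\frac{d_\nu}{d_\mu}\right\}
\end{equation}
with probability at least $1-\varepsilon'$.
\end{thm}

The next theorem is needed only for the two corollaries in Section~\ref{sec:main}. The phrase ``$(1-\varepsilon)$-most $\psi_0$'' refers to a set of normalized uniform measure at least $1-\varepsilon$, and ``$(1-\delta)$-most $t$'' to a subset of $[0,\infty)$ of lower density at least $1-\delta$. We write $w_{\mu\nu}(t)$ for the mean of $\|P_\nu\psi_t\|^2$ over $\psi_0\in\SSS(\Hilbert_\mu)$.

\begin{thm}[{Absolute errors; \cite{TTV0}, see \cite[Thms.~2, 3]{TTV}}]\label{thm:abs}
Let $H$ have non-degenerate eigenvalues and gaps, let $\varepsilon,\delta>0$, and put $m=\min\{d_\mu,d_\nu\}$.
\begin{itemize}
\item[(a)] For $(1-\varepsilon)$-most $\psi_0\in\SSS(\Hilbert_\mu)$ and $(1-\delta)$-most $t$,
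\[
\bigl|\|P_\nu\psi_t\|^2-M_{\mu\nu}\bigr|\le\frac4{d_\mu}\sqrt{\frac m{\varepsilon\delta}} .
\]
\item[(b)] For fixed $t\in\mathbb R$ and $T>0$, each of the bounds
\[
\bigl|\|P_\nu\psi_t\|^2-w_{\mu\nu}(t)\bigr|\le\frac1{d_\mu}\sqrt{\frac m\varepsilon},
\qquad
\frac1T\int_0^T\bigl|\|P_\nu\psi_{t'}\|^2-w_{\mu\nu}(t')\bigr|^2dt'\le\frac1{\varepsilon d_\mu}
\]
holds for $(1-\varepsilon)$-most $\psi_0\in\SSS(\Hilbert_\mu)$.
\end{itemize}
\end{thm}

\section{Main Results}\label{sec:main}

From now on we take $c_-=\frac1{10}$ and $c_+=4$ in \eqref{eq:Csigma}. For $1\le d\le D$ we set
\begin{equation}
b(d):=\frac{C_\sigma^2}4\left(\frac dD\right)^{1+1/d}.
\end{equation}
Since $C_\sigma\le1$, we have
\begin{equation}\label{eq:compare}
b(d)\ge\left(\sqrt{\varepsilon'C_\sigma}\,\frac dD\right)^{16}
\qquad\text{for all }\varepsilon'\in(0,\tfrac12).
\end{equation}

\subsection{Generalized Normal Typicality}

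\begin{thm}[Lower bound for $M_{\mu\nu}$]\label{thm:main}
Let $H$ satisfy Assumption~\ref{asm}, let $\mu,\nu$ be any macro states, and put $d=\max\{d_\mu,d_\nu\}$. With probability at least $1-2^{1-d}$,
\begin{equation}\label{eq:main}
M_{\mu\nu}\ge b(d)\min\left\{1,\frac{d_\nu}{d_\mu}\right\}
=\frac{C_\sigma^2}4\left(\frac dD\right)^{1/d}\frac{d_\nu}D .
\end{equation}
In particular, Theorem~\ref{thm:TTV} holds with $c_-=\frac1{10}$ and $c_+=4$.
\end{thm}

If $d\ge\log_2D$, then $(d/D)^{1/d}\ge\frac12$, so \eqref{eq:main} gives
\begin{equation}\label{eq:linear}
M_{\mu\nu}\ge\frac{C_\sigma^2}8\,\frac{d_\nu}D .
\end{equation}

\begin{rmk}
The constants produced by the proof in \cite{TTV} satisfy $c_-<\frac1{10}$ and $c_+\ge4$, so Theorem~\ref{thm:TTV} follows for those values as well. That paper also has a variant for non-Gaussian entries with bounded densities \cite[Thm.~10]{TTV}. We do not treat this variant, since our argument needs a GUE component.
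\end{rmk}

\begin{cor}[Relative errors]\label{cor:rel}
In the setting of Theorem~\ref{thm:main}, let $\varepsilon,\delta>0$. With probability at least $1-2^{1-d}$, for $(1-\varepsilon)$-most $\psi_0\in\SSS(\Hilbert_\mu)$ and $(1-\delta)$-most $t$,
\begin{equation}
\frac{\bigl|\|P_\nu\psi_t\|^2-M_{\mu\nu}\bigr|}{M_{\mu\nu}}
\le\frac4{b(d)\sqrt{\varepsilon\delta\min\{d_\mu,d_\nu\}}} .
\end{equation}
\end{cor}

\begin{rmk}
By \eqref{eq:compare}, this contains \cite[Cor.~2]{TTV}. For a system of $N$ particles, write $d_\nu=e^{s_\nu N/k_B}$ and $D=e^{s_{\rm mc}N/k_B}$. If the entropies are fixed and positive and $C_\sigma$ stays away from zero, the relative error decays exponentially in $N$ whenever
\[
s_{\rm mc}<\max\{s_\mu,s_\nu\}+\tfrac12\min\{s_\mu,s_\nu\}.
\]
The condition obtained in \cite{TTV} has $\frac1{32}$ in place of $\frac12$. The value $\frac12$ is the one that exact normal typicality, $M_{\mu\nu}=d_\nu/D$, would give \cite[Remark~1]{TTV}.
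\end{rmk}

\subsection{Dynamical Typicality}

The same eigenvector estimate compares the fluctuation at a given time with the time average \eqref{eq:Mpsi}. By \eqref{eq:compare}, the following statement contains \cite[Thm.~5]{TTV}.

\begin{cor}[Comparative errors]\label{cor:dyn}
Let $H$ satisfy Assumption~\ref{asm}, let $\mu,\nu$ be macro states, and let $\varepsilon>0$. With probability at least $1-2^{1-d_\nu}$, for every $t\in\mathbb R$ and $T>0$, each of the bounds
\begin{align}
\frac{\bigl|\|P_\nu\psi_t\|^2-w_{\mu\nu}(t)\bigr|}{M_{\psi_0\nu}}
&\le\frac{\sqrt{\min\{d_\mu,d_\nu\}}}{\sqrt\varepsilon\,d_\mu\,b(d_\nu)},\\
\frac1T\int_0^T\frac{\bigl|\|P_\nu\psi_{t'}\|^2-w_{\mu\nu}(t')\bigr|^2}{M_{\psi_0\nu}^2}\,dt'
&\le\frac1{\varepsilon\,d_\mu\,b(d_\nu)^2}
\end{align}
holds for $(1-\varepsilon)$-most $\psi_0\in\SSS(\Hilbert_\mu)$.
\end{cor}

\section{No-Gaps Delocalization by Rotation}\label{sec:deloc}

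Throughout this section, $P$ is a fixed orthogonal projection of rank $d\ge1$.

\subsection{One Eigenvector of a Deformed GUE Matrix}

\begin{prop}\label{prop:key}
Let $H=A+G$, where $A$ is a fixed Hermitian matrix and $G$ is a GUE matrix, and let $R\ge\max\{\|A\|,\sqrt D\}$. Then for every $n$ and every $\tau\in(0,1]$,
\begin{equation}\label{eq:key}
\PPP\left(\|P\phi_n\|^2\le\frac{\tau d}{25R^2}\ \text{ and }\ \|H\|\le R\right)\le\tau^d .
\end{equation}
\end{prop}

\begin{proof}
For $d=D$ the event is empty, so let $d<D$.

\medskip\noindent\underline{Step 1 (isolating the angle).}
We begin with $G$ alone. By unitary invariance we can realize it as $G=U\Lambda U^*$, where $\Lambda$ is the diagonal matrix of ordered eigenvalues and $U$ is an independent Haar unitary. The $n$-th column $x$ of $U$ is the $n$-th eigenvector of $G$, and it is distributed like a normalized standard complex Gaussian vector. Hence $p:=\|Px\|^2$ has density proportional to
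\begin{equation}\label{eq:beta}
p^{d-1}(1-p)^{D-d-1},
\end{equation}
and the directions of $Px$ and $(1-P)x$ are uniform and independent of each other and of $p$. With an independent fair sign $\xi=\pm1$, define
\[
\theta=\xi\arcsin\sqrt p,\qquad
y=\xi\frac{Px}{\|Px\|},\qquad
z=\frac{(1-P)x}{\|(1-P)x\|},\qquad
X=|y\rangle\langle z|-|z\rangle\langle y| .
\]
Then $\Lambda,y,z,\theta$ are independent, the law of $\theta$ is symmetric, $X^*=-X$, and
\[
x=z\cos\theta+y\sin\theta=e^{\theta X}z .
\]
Given $(\Lambda,y,z,\theta)$, the matrix $U$ is uniform among the unitaries with $n$-th column $x$. So $U':=e^{-\theta X}U$ is uniform among the unitaries with $n$-th column $z$, and this law does not involve $\theta$. With $K:=U'\Lambda U'^*$ we conclude that
\begin{equation}
G=K_\theta:=e^{\theta X}Ke^{-\theta X},
\qquad\text{where $\theta$ is independent of }(X,K).
\end{equation}

\medskip\noindent\underline{Step 2 (adding $A$).}
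Multiply the underlying probability measure by the density $\exp(\tr(AG)-\frac12\tr A^2)$. Under the new measure, the triple $(K_\theta,p,\|K\|)$ has the law of $(H,\|P\phi_n\|^2,\|H\|)$. By Step~1 and \eqref{eq:beta}, the conditional density of $p$ given $(X,K)$ is now
\begin{equation}\label{eq:f}
f(p)=\text{const}\cdot p^{d-1}\,\Phi(\arcsin\sqrt p),
\qquad
\Phi(\theta):=e^{F(\theta)}+e^{F(-\theta)},
\end{equation}
where
\[
F(\theta):=\tr(AK_\theta)+2(D-d-1)\log\cos\theta .
\]
It suffices to show that $\int_0^{\tau d/(25R^2)}f(p)\,dp\le\tau^d$ whenever $\|K\|\le R$.

\medskip\noindent\underline{Step 3 (convexity).}
The Hilbert--Schmidt norm of $X$ is $\sqrt2$. By the Cauchy--Schwarz inequality,
\[
\left|\frac{d^2}{d\theta^2}\tr(AK_\theta)\right|
=\bigl|\tr\bigl([A,X]\,[X,K_\theta]\bigr)\bigr|
\le2\sqrt2\,\|A\|\cdot2\sqrt2\,\|K\|\le8R^2 .
\]
On $[-\frac\pi4,\frac\pi4]$ we have $(\log\cos)''\ge-2$, and so $F''\ge-8R^2-4D\ge-12R^2$. Thus $F(\theta)+6R^2\theta^2$ is convex there, and so is its exponential. It follows that $e^{6R^2\theta^2}\Phi(\theta)$ is convex and even, hence nondecreasing on $[0,\frac\pi4]$. On this interval $\theta^2\le\frac{\pi^2}8\sin^2\theta\le\frac43\sin^2\theta$. Therefore
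\begin{equation}\label{eq:mono}
\Phi(\theta')\le e^{8R^2\sin^2\theta}\,\Phi(\theta)
\qquad\text{for }0\le\theta'\le\theta\le\tfrac\pi4 .
\end{equation}
Put $p_0=d/(8R^2)$, which is at most $\frac18<\sin^2\frac\pi4$. For $p\le p_0$ and $0<u\le1$, \eqref{eq:f} and \eqref{eq:mono} give $f(up)\le e^du^{d-1}f(p)$. Hence
\[
\int_0^{up_0}f(p)\,dp=u\int_0^{p_0}f(up)\,dp\le(eu)^d .
\]
Take $u=\tau/e$ and note that $8e<25$.
\end{proof}

\subsection{All Eigenvectors and General Variances}

We need the usual net bound on the norm of a Gaussian matrix.

\begin{lemma}\label{lem:norm}
Let $W=(a_{ij}g_{ij})$ for a GUE matrix $(g_{ij})$ and numbers $0\le a_{ij}=a_{ji}\le\sigma_+$. Then $\PPP(\|W\|>8\sigma_+\sqrt D)\le2e^{-3D}$.
\end{lemma}

\begin{proof}
For a unit vector $x$, the variable $\langle x|W|x\rangle$ is a centered Gaussian with variance $\sum_{i,j}a_{ij}^2|x_i|^2|x_j|^2\le\sigma_+^2$. Its modulus exceeds $4\sigma_+\sqrt D$ with probability at most $2e^{-8D}$. By comparison of volumes, the unit sphere of $\mathbb C^D$ has a $\frac14$-net with at most $9^{2D}\le e^{5D}$ points. The maximum of $|\langle x|W|x\rangle|$ over this net is at least $\|W\|/2$. A union bound finishes the proof.
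\end{proof}

\begin{thm}[No gap on a fixed subspace]\label{thm:nogap}
Let $H$ satisfy Assumption~\ref{asm}. With probability at least $1-2^{1-d}$,
\begin{equation}
\|P\phi_n\|^2\ge b(d)\qquad\text{for all }n=1,\dots,D .
\end{equation}
\end{thm}

\begin{proof}
Rescaling $H$ changes neither its eigenvectors nor $C_\sigma$, so we may assume $\sigma_-=1$. We can then realize $V$ as $W+G$, where $W$ is as in Lemma~\ref{lem:norm} with $a_{ij}^2=\sigma_{ij}^2-1$ and $G$ is an independent GUE matrix. Thus $H=A+G$ with $A=H_0+W$. Put
\[
R:=(2C_{H_0}+8\sigma_+)\sqrt D=\frac{\sqrt D}{5C_\sigma}\ge\sqrt D .
\]
We have $\|H_0\|\le2C_{H_0}\sqrt D$. Lemma~\ref{lem:norm}, applied to $W$ and to $V$, shows that $\|A\|\le R$ and $\|H\|\le R$ outside an event of probability at most $4e^{-3D}\le2^{-d}$. Now condition on $A$ with $\|A\|\le R$, apply Proposition~\ref{prop:key}, and sum over $n$. This gives
\begin{equation}\label{eq:union}
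\PPP\left(\min_n\|P\phi_n\|^2\le\tau\,C_\sigma^2\,\frac dD\right)\le D\tau^d+2^{-d}.
\end{equation}
For $\tau=\frac14(d/D)^{1/d}$, the threshold equals $b(d)$ and $D\tau^d=d\,4^{-d}\le2^{-d}$.
\end{proof}

\begin{rmk}
One can also treat all sets of $d$ coordinates at once, as in \cite{RV}. There are at most $(eD/d)^d$ such sets, and the norm bounds do not depend on the set. Replacing $\tau$ by $\tau d/(eD)$, we find that with probability at least $1-2^{1-d}$, every eigenvector has weight at least $b(d)\,d/(eD)$ on every set of $d$ coordinates.
\end{rmk}

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Generalized Normal Typicality}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:TTV}]
Of the two projections $P_\mu,P_\nu$, let $P$ be one with rank $d$ and let $Q$ be the other. By \eqref{eq:M} and Theorem~\ref{thm:nogap}, with probability at least $1-2^{1-d}$,
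\[
M_{\mu\nu}\ge\frac{b(d)}{d_\mu}\sum_n\|Q\phi_n\|^2
=b(d)\,\frac{\min\{d_\mu,d_\nu\}}{d_\mu} .
\]
This is \eqref{eq:main}. Under the hypotheses of Theorem~\ref{thm:TTV} we have $d>2+4\log_2(1/\varepsilon')$, so $2^{1-d}\le\varepsilon'$. Theorem~\ref{thm:TTV} now follows from \eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rel}]
Divide the bound of Theorem~\ref{thm:abs}(a) by \eqref{eq:main}.
\end{proof}

\subsection{Dynamical Typicality}

\begin{proof}[Proof of Corollary~\ref{cor:dyn}]
By \eqref{eq:Mpsi}, $M_{\psi_0\nu}$ is a convex combination of the numbers $\|P_\nu\phi_n\|^2$. On the event of Theorem~\ref{thm:nogap} for $P=P_\nu$, it is therefore at least $b(d_\nu)$ for every $\psi_0$. Combine this with Theorem~\ref{thm:abs}(b).
\end{proof}

\appendix

\section{Appendix -- Sharpness}\label{app:sharp}

Both $M_{\mu\nu}$ and $d_\nu/D$ sum to $1$ over $\nu$. Hence, for fixed $C_\sigma$, the bound \eqref{eq:linear} cannot be improved for all $\nu$ by more than a constant factor.

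The power $C_\sigma^2$ is optimal too. Take two macro spaces of dimension $D/2$, all $\sigma_{ij}=1$, and $H_0=a\sqrt D\,P_1$ with $P_1$ diagonal and $a\ge1$. Then $C_{H_0}=a$ and $C_\sigma\ge1/(50a)$. With $p_n=\|P_1\phi_n\|^2$, the eigenvalue equation gives
\[
\|V\phi_n\|^2=(a\sqrt D-E_n)^2p_n+E_n^2(1-p_n)\ge a^2D\,p_n(1-p_n).
\]
Summing over $n$ and using $\mathbb E\tr V^2=D^2$, we obtain
\[
\mathbb E\,M_{12}=\frac2D\,\mathbb E\sum_np_n(1-p_n)\le\frac2{a^2}\le5000\,C_\sigma^2 .
\]
Since $C_\sigma\to0$ as $a\to\infty$, no smaller power of $C_\sigma$ is possible in \eqref{eq:linear}.

\end{document}
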